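\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\let\eps=\varepsilon
\let\sm=\setminus
\newcommand{\RT}{\mathrm{RT}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[The Ramsey-Tur\'an problem for cliques]
{A short solution to the Ramsey-Tur\'an problem for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35}
\keywords{Ramsey-Tur\'an problem, cliques, quasirandom pairs}

\begin{abstract}
A question of S\'os concerns the largest asymptotic edge density $f_t(\delta)$ of
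$K_t$-free graphs on $n$ vertices whose independent sets have fewer than $\delta n$
elements. L\"uders and Reiher showed that, for fixed $t\ge 3$ and small $\delta>0$,
\[
 f_t(\delta)=
 \begin{cases}
  \frac{3t-10}{3t-4}+\delta-\delta^2 & \text{for even $t$,}\\
  \frac{t-3}{t-1}+\delta & \text{for odd $t$.}
 \end{cases}
\]
We give a short proof that handles both parities together, avoids the regularity
lemma, and works for all $\delta\le t^{-c}$, where $c$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem~\cite{Turan} tells us how many edges a graph on $n$ vertices can have
without containing the clique $K_t$. Its extremal graphs are complete $(t-1)$-partite
and thus have very large independent sets. By Ramsey's theorem~\cite{Ramsey}, on the
other hand, a large $K_t$-free graph cannot avoid independent sets of moderate size.
S\'os proposed to explore the range between these two results, and the area that grew
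out of her proposal is surveyed in~\cite{SS}.

Write $\RT(n,s,K_t)$ for the largest number of edges in a $K_t$-free graph $G$ on $n$
vertices with independence number $\alpha(G)<s$. We are interested in the function
\[
 f_t(\delta)=\lim_{n\to\infty}\frac{\RT(n,\delta n,K_t)}{n^2/2}
\]
for small $\delta>0$. Its limit as $\delta\to0$ was found by Erd\H{o}s and
S\'os~\cite{ES} for odd $t$. For $t=4$ the limit is $\frac14$, the upper bound being due
to Szemer\'edi~\cite{Sz} and the lower bound to Bollob\'as and Erd\H{o}s~\cite{BE}.
Erd\H{o}s, Hajnal, S\'os, and Szemer\'edi~\cite{EHSS} settled the remaining even cases.
Much later, Fox, Loh, and Zhao~\cite{FLZ} proved $f_4(\delta)=\frac14+\Theta(\delta)$,
and finally L\"uders and Reiher~\cite{LR} determined $f_t(\delta)$ exactly for every $t$
and all sufficiently small $\delta$.

For even $t$, the proof in~\cite{LR} passes through Szemer\'edi's regularity lemma,
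an embedding lemma, a stability theorem for coloured graphs, and an iterative procedure
that repairs the resulting partition. Odd $t$ is treated by a different argument.
Csaba~\cite{Cs} has since removed the regularity lemma from the case $t=4$.
Here we give one short and elementary proof for all $t$. It also yields a range for
$\delta$ that is polynomial in $1/t$.

\begin{thm}\label{thm:density}
There is an absolute constant $c$ such that for all $t\ge3$ and $0<\delta\le t^{-c}$,
\[
 f_t(\delta)=
 \begin{cases}
  \frac{3t-10}{3t-4}+\delta-\delta^2 & \text{if $t$ is even,}\\
  \frac{t-3}{t-1}+\delta & \text{if $t$ is odd.}
 \end{cases}
\]
\end{thm}

The polynomial range appears to be new for even $t$. For odd $t=2r+1$, the range
$\delta<1/(289r^5)$ obtained in~\cite{LR} is larger than ours. In either case the
formula fails at $\delta=2/t$ for large $t$, since it then contradicts Tur\'an's theorem.

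To treat both parities at once, we set $r=\lfloor t/2\rfloor$ and
\[
 (m_t,\vartheta_t)=
 \begin{cases}
  (3r-2,\,1) & \text{if $t=2r$,}\\
  (3r,\,0) & \text{if $t=2r+1$.}
 \end{cases}
\]
The formula in Theorem~\ref{thm:density} then reads
$f_t(\delta)=1-3/m_t+\delta-\vartheta_t\delta^2$. As in~\cite{LR}, the upper bound
holds for graphs of every order.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that for all $t\ge3$ and $0<\delta\le t^{-c}$,
every $K_t$-free graph $G$ on $n$ vertices with $\alpha(G)\le\delta n$ satisfies
\[
 e(G)\le\Bigl(1-\frac3{m_t}+\delta-\vartheta_t\delta^2\Bigr)\frac{n^2}2\,.
\]
\end{thm}

Our proof keeps the outer frame of~\cite{LR}: we pass to large minimum degree, partition
the vertex set, and count edges class by class. Using a single quasirandom pair in place
of a regular partition is the idea behind Csaba's proof for $K_4$. The new ingredient is
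the dichotomy in Lemmas~\ref{lem:sparse} and~\ref{lem:dense}, which produces the classes
directly for every $t$. Other borrowed ideas are credited where they occur.

\subsection*{Organisation}
Section~\ref{sec:lower} recalls the known constructions for the lower bound.
After an overview in Section~\ref{sec:overview}, we prove Theorem~\ref{thm:main} in
Sections~\ref{sec:coarse}--\ref{sec:count}. That proof is self-contained.

\section{The lower bounds}\label{sec:lower}

Nothing in this section is new; the construction is that of~\cite[Section~2]{LR}.
It rests on results of Brandt~\cite{Br} and of Bollob\'as and Erd\H{o}s~\cite{BE}.

\begin{thm}[Brandt]\label{thm:Brandt}
Every open subinterval of $(0,\frac13)$ contains a ratio $d/N$ for which there is a
triangle-free $d$-regular graph on $N$ vertices with independence number $d$.
\end{thm}

\begin{thm}[Bollob\'as and Erd\H{o}s]\label{thm:BE}
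As $N\to\infty$, there are $K_4$-free graphs with $N$ vertices, $(\frac18-o(1))N^2$
edges, and independence number $o(N)$, whose vertex set splits into two sets spanning
no triangles.
\end{thm}

The next statement and Theorem~\ref{thm:main} together imply Theorem~\ref{thm:density}.

\begin{prop}
For fixed $t\ge3$ and $0<\delta<1/m_t$ we have
\[
 \RT(n,\delta n,K_t)\ge\Bigl(1-\frac3{m_t}+\delta-\vartheta_t\delta^2-o(1)\Bigr)\frac{n^2}2\,.
\]
\end{prop}

\begin{proof}
Fix $\delta'\in(0,\delta)$. We use two kinds of blocks, both with independence number
below $\delta n$. A block of the first kind has $N=3n/m_t+O(1)$ vertices. Apply
Theorem~\ref{thm:Brandt} to the interval $(\delta'm_t/3,\delta m_t/3)$, blow the graph
up, and add boundedly many isolated vertices. The block is triangle-free and has at least
$\frac12\delta'nN-o(n^2)$ edges.

A block of the second kind, due to Fox, Loh, and Zhao~\cite{FLZ}, has $N=4n/m_t+O(1)$
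vertices. Put $a=\lfloor\delta'n\rfloor$ and take a graph on $N-2a$ vertices from
Theorem~\ref{thm:BE}, with parts $A$ and $B$. Add independent sets $X$ and $Y$ of size
$a$, and join $X$ to $B\cup Y$ and $Y$ to $A$. The new vertices have triangle-free
neighbourhoods, so the block is $K_4$-free. Its independent sets have size at most
$a+o(n)$, and it has at least $\frac12(\frac14N^2+aN-a^2)-o(n^2)$ edges.

Take $r$ blocks of the first kind if $t$ is odd. If $t$ is even, take $r-2$ of the first
kind and one of the second. Joining distinct blocks completely gives a $K_t$-free graph
on $n$ vertices with independence number below $\delta n$ and at least
$(1-3/m_t+\delta'-\vartheta_t\delta'^2-o(1))n^2/2$ edges. Now let $\delta'\to\delta$.
\end{proof}

\section{Overview}\label{sec:overview}

It is convenient to measure sets in units of $u\approx n/m_t$. By deleting vertices we
can arrange that every vertex has at most $3u$ non-neighbours. The graphs constructed
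above consist of $r$ triangle-free classes, all of size $3u$ except for two classes of
size $2u$ when $t$ is even. Our main task is to find such classes in general.

To this end we ask whether some clique of order $t-4$ has many edges in its common
neighbourhood. If not, then the classes can be read off from one maximum clique. They
pair up its vertices, which forces $t$ to be odd. If so, then we take a quasirandom pair
in that neighbourhood, and a weighted count of non-neighbours shows that $t$ is even and
delivers the two small classes. The other classes come from the odd case, applied to the
common neighbourhood of a triangle.

The classes obtained in this way are triangle-free, so we control the degree of each of
their vertices. This lets us distribute the few leftover vertices in a single step
(Section~\ref{sec:exact}), after which the edges are easy to count
(Section~\ref{sec:count}).

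\subsection*{Notation}
Let $G$ be a graph with vertex set $V$. A vertex \emph{misses} every vertex to which it
is not adjacent, including itself. For $Q\subseteq V$ we write $N(Q)$ for the common
neighbourhood of $Q$, with $N(\varnothing)=V$, and $\mu_Q(x)$ for the number of vertices
of $Q$ missed by $x$. We abbreviate $Q\sm\{z\}$ to $Q-z$. By $e(X,Y)$ we denote the
number of adjacent pairs in $X\times Y$, so that $e(X,X)=2e(X)$. A set of vertices is
called $K_s$-free if the graph it induces is.

We use the following observations without further mention. Suppose $\alpha(G)\le\alpha$.
Then every set of more than $\alpha$ vertices spans an edge. Hence, within a
triangle-free set every vertex has at most $\alpha$ neighbours, and within a $K_4$-free
set the ends of every edge have at most $\alpha$ common neighbours.

\section{Coarse structure}\label{sec:coarse}

We work with the following class of graphs.

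\begin{dfn}\label{dfn:tight}
Let $t\ge3$, $\eps\in(0,1)$, and $\xi=\eps/t^5$. A $K_t$-free graph $G$ on $n$ vertices
is \emph{$(t,\eps)$-tight} with parameters $u,\alpha>0$ if
\begin{enumerate}[label=\upshape(\roman*)]
 \item\label{it:deg} every vertex misses at most $3u$ vertices,
 \item\label{it:size} $n\ge(m_t-\eps)u$,
 \item\label{it:ind} and $\alpha(G)\le\alpha\le\xi^{4+1/\eps^2}u$.
\end{enumerate}
\end{dfn}

From now on until the end of the proof of Proposition~\ref{prop:count}, $G$ denotes a
$(t,\eps)$-tight graph, with $V$, $n$, $u$, $\alpha$, and $\xi$ as above. Our statements
about $G$ hold for all $\eps$ below some absolute positive constant, and \emph{all
constants implied by $O(\cdot)$ are absolute}. Note that $n\ge u$ and
$t\alpha\le\eps u$. The goal of this section is the following.

\begin{prop}\label{prop:cores}
There are disjoint triangle-free sets $C_1,\dots,C_r\subseteq V$ covering all but
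$O(\eps u)$ vertices. If $t$ is even, they can be chosen so that $C_1$ and $C_2$ have
size $2u+O(\eps u)$ and $C_1\cup C_2$ is $K_4$-free.
\end{prop}

\subsection{Maximum cliques}
We start with a standard count (compare~\cite[Section~3]{LR}). By~\ref{it:deg}, every
set $Q\subseteq V$ satisfies
\begin{equation}\label{eq:mu}
 \sum_{x\in V}\mu_Q(x)\le3|Q|u\,.
\end{equation}
If $|Q|\ge2$, then every vertex $x$ lies in at least $2-\mu_Q(x)$ of the sets $N(Q-z)$
with $z\in Q$, and therefore
\begin{equation}\label{eq:clique}
 \sum_{z\in Q}|N(Q-z)|\ge2n-3|Q|u\,.
\end{equation}
Let $K$ be a maximum clique of $G$. Since $n>\alpha$, we have $|K|\ge2$. The sets
$N(K-z)$ are independent, so~\eqref{eq:clique} gives $2n\le3|K|u+\eps u$. As
$2m_t\ge3t-4$, it follows from~\ref{it:size} that
\[
 |K|=t-1\qquad\text{and}\qquad n\le2tu\,.
\]

\begin{lemma}\label{lem:sparse}
Suppose that $t\ge4$ and that $2e(N(L))<\xi n^2$ for every clique $L$ of order $t-4$.
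Then $t$ is odd, and there are $r$ disjoint triangle-free sets covering all but
$O(\eps u)$ vertices.
\end{lemma}

\begin{proof}
Put $\sigma=2n-3(t-2)u\ge(2-2\eps)u$. For distinct $i,j\in K$ consider the
triangle-free set $T_{ij}=N(K-i-j)$. If $x\in T_{ij}$, then~\eqref{eq:clique} applied to
$(K-i-j)\cup\{x\}$ yields
\[
 \sum_{k\in K-i-j}|N(x)\cap N(K-i-j-k)|\ge\sigma-|T_{ij}|\,.
\]
We sum over $x\in T_{ij}$. Since $T_{ij}\subseteq N(K-i-j-k)$, we get
\[
 |T_{ij}|\bigl(\sigma-|T_{ij}|\bigr)\le\sum_{k\in K-i-j}2e\bigl(N(K-i-j-k)\bigr)
 \le t\xi n^2\le\frac{4\eps u^2}{t^2}\,.
\]
One of the two factors on the left is at least $u/2$, so the other is at most
$8\eps u/t^2$. Call the pair $ij$ \emph{small} if $|T_{ij}|\le8\eps u/t^2$, and
\emph{large} otherwise. Then large pairs satisfy $|T_{ij}|\ge(2-3\eps)u$, while the sizes
of the sets belonging to small pairs add up to at most $4\eps u$.

Applying~\eqref{eq:clique} to $K-i$ gives $\sum_j|T_{ij}|\ge\sigma$, so every $i\in K$
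is in a large pair. Suppose that $i$ is in two large pairs $ij$ and $ik$. The sets
\[
 T_{ij}\cap T_{ik}=N(K-i)\,,\quad T_{ij}\cap N(i)=N(K-j)\,,\quad T_{ik}\cap N(i)=N(K-k)
\]
are independent. Hence $i$ misses at least $|T_{ij}|+|T_{ik}|-3\alpha>3u$ vertices,
contrary to~\ref{it:deg}. Thus the large pairs form a perfect matching of $K$, and $t$
is odd. The $r$ sets belonging to these pairs are disjoint, because $N(K)=\varnothing$.

As $t$ is odd, we have $3|K|u=2m_tu\le2n+2\eps u$. Every vertex has $\mu_K\ge1$, with
equality for at most $t\alpha\le\eps u$ vertices. So by~\eqref{eq:mu} at most $3\eps u$
vertices have $\mu_K\ge3$. All other vertices lie in some $T_{ij}$, and hence the sets
belonging to large pairs cover all but at most $7\eps u$ vertices.
\end{proof}

\subsection{One quasirandom pair}
Dense graphs are known to contain large quasirandom pairs~\cite{PRR}. The following
version is proved by Koml\'os's method of maximising a graph functional
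(see~\cite{KS}). The sets $A$ and $B$ may overlap.

\begin{lemma}\label{lem:pair}
Let $\eta\in(0,1)$, and let $U\subseteq V$ satisfy $2e(U)\ge\xi n^2$. Then there are
sets $A,B\subseteq U$ of size at least $\xi^{1/\eta}n$ such that
$M=e(A,B)\ge\xi|A||B|$ and
\[
 \Bigl|e(X,Y)-\frac{|X||Y|}{|A||B|}M\Bigr|\le2\eta M
 \qquad\text{for all $X\subseteq A$ and $Y\subseteq B$.}
\]
\end{lemma}

\begin{proof}
Choose nonempty $A,B\subseteq U$ maximising $e(A,B)/(|A||B|)^{1-\eta}$. Comparison with
the pair $(U,U)$ shows that
\[
 \frac{M}{|A||B|}\cdot\Bigl(\frac{|A||B|}{n^2}\Bigr)^{\eta}\ge\xi\,.
\]
Both factors are at most $1$ and hence at least $\xi$, which gives the bounds on $|A|$,
$|B|$, and $M$. For $s=|X||Y|/(|A||B|)$, maximality and the weighted AM-GM inequality
yield $e(X,Y)\le s^{1-\eta}M\le(s+\eta)M$. Applying this bound to $(A\sm X,B)$ and
$(X,B\sm Y)$ and subtracting from $M$, we also get $e(X,Y)\ge(s-2\eta)M$.
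\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $t\ge4$ and that $2e(N(L))\ge\xi n^2$ for some clique $L$ of order $t-4$.
Then $t$ is even, and there are disjoint triangle-free sets $C_1$ and $C_2$ of size
$2u+O(\eps u)$ whose union is $K_4$-free.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pair} with $\eta=\eps^2$ to the $K_4$-free set $U=N(L)$.
By~\ref{it:ind} we have $\alpha\le\xi^4\min(|A|,|B|)$, and so $\alpha|A|$ and
$\alpha|B|$ are at most $\eps^2M$. For $x\in V$ put
\[
 A(x)=A\cap N(x)\,,\quad B(x)=B\cap N(x)\,,\quad
 p(x)=\frac{|A(x)|}{|A|}\,,\quad q(x)=\frac{|B(x)|}{|B|}\,.
\]
The first two parts of the next claim are the observations behind Szemer\'edi's
theorem on $K_4$~\cite{Sz}, and the third adapts the embedding argument of~\cite{EHSS}.

\begin{clm}\label{clm:pq}
The functions $p$ and $q$ have the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
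 \item\label{it:a} All vertices in $U$ satisfy $\min(p,q)\le2\eps$.
 \item\label{it:b} All but at most $2\alpha$ vertices in $U$ satisfy
  $\max(p,q)\le\frac12+\eps$.
 \item\label{it:c} All but at most $\eps u$ vertices with $\mu_L=1$ satisfy
  $p+q\le1+3\eps$.
\end{enumerate}
\end{clm}

\begin{proof}
If $x\in U$, then every vertex of $B(x)$ has at most $\alpha$ neighbours in $A(x)$.
Therefore
\[
 \bigl(p(x)q(x)-2\eps^2\bigr)M\le e\bigl(A(x),B(x)\bigr)\le\alpha|B|\le\eps^2M\,,
\]
which proves~\ref{it:a}. Two vertices in $U$ with $p>\frac12+\eps$ have more than
$\alpha$ common neighbours in $A$, so these vertices form an independent set. The same
holds for $q$, and~\ref{it:b} follows.

A vertex with $\mu_L=1$ lies in $N(L-z)$ for some $z\in L$. This set is $K_5$-free and
contains~$U$. Fix $z$, and let $Z$ be the set of vertices in $N(L-z)$ with $p\ge q$ and
$p+q>1+3\eps$. By symmetry and $2t\xi\le\eps$, part~\ref{it:c} follows once we show
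$|Z|\le\xi u$.

Say that $b\in B$ \emph{favours} $x\in Z$ if $b\in B(x)$ and
$2|A(x)\cap A(b)|-|A(b)|>\alpha$. Two vertices $x,x'$ favoured by $b$ have more than
$\alpha$ common neighbours in $A(b)$, and these span an edge. If $x$ and $x'$ were
adjacent, that edge would form a $K_5$ with $x$, $x'$, and $b$. Thus every $b\in B$
favours at most $\alpha$ vertices.

On the other hand, for $x\in Z$ both $2p(x)-1$ and $q(x)$ are at least
$p(x)+q(x)-1>3\eps$, whence
\begin{align*}
 \sum_{b\in B(x)}\bigl(2|A(x)\cap A(b)|-|A(b)|\bigr)
 &=2e\bigl(A(x),B(x)\bigr)-e\bigl(A,B(x)\bigr)\\
 &\ge\bigl((2p(x)-1)q(x)-6\eps^2\bigr)M\ge3\eps^2M\,.
\end{align*}
The vertices that do not favour $x$ contribute at most $\alpha|B|\le\eps^2M$ to this
sum, and the others at most $|A|$ each. So $x$ is favoured by at least
$\eps^2M/|A|\ge\xi^3|B|$ vertices. Double counting gives
$|Z|\le\alpha/\xi^3\le\xi u$.
\end{proof}

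Now define
\[
 C_1=\{x\in U\colon p(x)>\tfrac25\}\qquad\text{and}\qquad
 C_2=\{x\in U\colon q(x)>\tfrac25\}\,.
\]
These sets are disjoint by~\ref{it:a}. Among any three vertices of $C_1$ some two have
more than $|A|/15>\alpha$ common neighbours in $A$, so $C_1$ is triangle-free. The same
holds for $C_2$. By~\ref{it:deg}, both sets therefore have size at most $3u+\alpha$.

It remains to determine their sizes and the parity of $t$. Averaging~\ref{it:deg} over
$A$ and over $B$ gives
\begin{equation}\label{eq:pq}
 \sum_{x\in V}\bigl(1-p(x)\bigr)\le3u\qquad\text{and}\qquad
 \sum_{x\in V}\bigl(1-q(x)\bigr)\le3u\,.
\end{equation}
With weights modelled on those in~\cite[Section~5]{LR}, consider the nonnegative function
\[
 \varphi=2(1-p)+2(1-q)+\tfrac32\mu_L\,.
\]
Let $R$ be the set of vertices outside $C_1\cup C_2$ with $\mu_L\le1$. By
Claim~\ref{clm:pq}, all but $O(\eps u)$ vertices $x$ satisfy
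\[
 \varphi(x)\ge
 \begin{cases}
  3-6\eps & \text{if $x\in C_1\cup C_2$,}\\
  \frac{16}5-4\eps & \text{if $x\in R$ and $\mu_L(x)=0$,}\\
  \frac72-6\eps & \text{if $x\in R$ and $\mu_L(x)=1$,}\\
  3 & \text{if $\mu_L(x)\ge2$.}
 \end{cases}
\]
Together with~\eqref{eq:mu} and~\eqref{eq:pq}, this shows
\[
 3n+\tfrac1{10}|R|-O(\eps u)\le\sum_{x\in V}\varphi(x)
 \le12u+\tfrac92(t-4)u=3\cdot\tfrac{3t-4}2\,u\,.
\]
Since $m_t$ equals $\frac{3t-4}2$ for even $t$ and $\frac{3t-3}2$ for odd $t$,
condition~\ref{it:size} forces $t$ to be even and $|R|=O(\eps u)$.

All vertices outside $C_1\cup C_2\cup R$ have $\mu_L\ge2$, so~\eqref{eq:mu} yields
\[
 |C_1|+|C_2|\ge n-|R|-\tfrac32(t-4)u\ge4u-O(\eps u)\,.
\]
Moreover, \eqref{eq:pq} combined with~\ref{it:a} and~\ref{it:b} shows that both
$|C_1|+\frac12|C_2|$ and $\frac12|C_1|+|C_2|$ are at most $3u+O(\eps u)$. These three
inequalities imply that $C_1$ and $C_2$ have size $2u+O(\eps u)$.
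\end{proof}

\subsection{Finding all classes}
The following consequence of~\ref{it:deg} will be used three times.

\begin{fact}\label{fact:half}
Let $X$ and $Y$ be disjoint sets of size $2u+O(\eps u)$. Suppose that two vertices $x$
and $x'$ have $O(\eps u)$ neighbours in $X$ each, and $O(\eps u)$ common neighbours
in~$Y$. Then each of them has $u+O(\eps u)$ neighbours in $Y$ and misses only
$O(\eps u)$ vertices outside $X\cup Y$. Moreover, only $O(\eps u)$ vertices of $Y$ miss
both $x$ and $x'$.
\end{fact}

\begin{proof}
Outside $X$, each of $x$ and $x'$ misses at most $u+O(\eps u)$ vertices. These two sets
of missed vertices cover all but $O(\eps u)$ vertices of $Y$. Up to $O(\eps u)$
vertices, they must therefore be complementary halves of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cores}]
For $t=3$ take $C_1=V$. For odd $t\ge5$ the hypothesis of Lemma~\ref{lem:dense} cannot
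hold, so Lemma~\ref{lem:sparse} provides the required sets.

For even $t$ the hypothesis of Lemma~\ref{lem:sparse} cannot hold, so
Lemma~\ref{lem:dense} provides $C_1$ and~$C_2$. Fact~\ref{fact:half} applies to the ends
of every edge within $C_1$, with $(X,Y)=(C_1,C_2)$, and symmetrically to the edges
within $C_2$. Take an edge $xx'$ within $C_1$. Then $x$ has more than $\alpha$
neighbours in $C_2$, and these span an edge $yy'$. By Fact~\ref{fact:half}, the set
\[
 W=N(\{x,y,y'\})\sm(C_1\cup C_2)
\]
contains all but $O(\eps u)$ vertices outside $C_1\cup C_2$. If $t=4$, then $W$ is empty
and we are done. Otherwise $W$ is $K_{t-3}$-free, and $m_{t-3}=m_t-4$ gives
$|W|\ge(m_{t-3}-O(\eps))u$. Condition~\ref{it:ind} only gets weaker when $t$ decreases
and $\eps$ increases. Hence $G[W]$ is $(t-3,\eps')$-tight with the same parameters, for
some $\eps'$ with $\eps\le\eps'=O(\eps)$. The odd case, applied to $G[W]$, yields
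$C_3,\dots,C_r$.
\end{proof}

\section{Exact partitions}\label{sec:exact}

We now extend the sets just found to a partition of $V$. Call an index
$i\in[r]=\{1,\dots,r\}$ \emph{narrow} if $t$ is even and $i\le2$, and \emph{wide}
otherwise.

\begin{prop}\label{prop:exact}
There is a partition $V=B_1\cup\dots\cup B_r$ with the following properties.
\begin{enumerate}[label=\upshape(\arabic*)]
 \item\label{it:wide} If $i$ is wide, then $B_i$ is triangle-free.
 \item\label{it:narrow} If $t$ is even and $\{i,j\}=\{1,2\}$, then
  $|B_j|=2u+O(\eps u)$. The ends of every edge within $B_i$ have $u+O(\eps u)$
  neighbours in $B_j$ each, and at most $\alpha$ common neighbours in $B_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $C_1,\dots,C_r$ from Proposition~\ref{prop:cores}. For wide $i$, a vertex of $C_i$
misses at least $|C_i|-\alpha$ vertices in $C_i$, and hence at most
$\kappa_i=3u+\alpha-|C_i|$ vertices elsewhere. The numbers $\kappa_i$ are nonnegative.
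Their sum is $O(\eps u)$, by~\ref{it:size} and because the sets $C_1,\dots,C_r$ cover
all but $O(\eps u)$ vertices. In particular, $|C_i|=3u+O(\eps u)$ for wide $i$.

If $t$ is even, Fact~\ref{fact:half} gives a number $\kappa=O(\eps u)$ such that, for
every edge within $C_1$, at most $\kappa$ vertices of $C_2$ miss both of its ends. For
odd $t$ let $\kappa=0$. Put
\[
 \lambda=2\sum_{i\text{ wide}}\kappa_i+\kappa+2\alpha=O(\eps u)\,.
\]
A statement like the following appears in~\cite[Section~7]{LR}, but here a greedy choice
proves it.

\begin{clm}\label{clm:greedy}
Let $X\subseteq V$ and $I\subseteq[r]$ satisfy $|X\cap C_i|>\lambda$ for all $i\in I$.
Then $X$ contains a clique of order $2|I|-1$ if $I$ contains two narrow indices, and a
clique of order $2|I|$ otherwise.
\end{clm}

\begin{proof}
Go through the wide indices $i\in I$. Each time choose an edge within $X\cap C_i$, and
delete from $X$ all vertices outside $C_i$ that miss one of its ends. This deletes at
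most $2\kappa_i$ vertices. So every set $X\cap C_j$ with $j\in I$ that has not yet been
used keeps more than $\kappa+2\alpha$ vertices, and the choices can be made.

If $I$ contains exactly one narrow index $j$, finish with an edge within $X\cap C_j$.
If it contains two, take an edge within $X\cap C_1$. One of its ends has more than
$\alpha$ neighbours in $X\cap C_2$, and we finish with this end and an edge among these
neighbours.
\end{proof}

For $I=[r]$ the claim produces a clique of order $t-1$. As $G$ is $K_t$-free, every
vertex therefore has at most $\lambda$ neighbours in some $C_i$. Add each uncovered
vertex to such a set, and call the enlarged sets $B_1,\dots,B_r$. Then
$|B_i\sm C_i|=O(\eps u)$, and every vertex of $B_i$ has $O(\eps u)$ neighbours in $B_i$.

Let $i$ be wide. By~\ref{it:deg}, every vertex of $B_i$ misses only $O(\eps u)$ vertices
outside $B_i$. If $B_i$ contained a triangle, then Claim~\ref{clm:greedy} with
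$I=[r]\sm\{i\}$ would give a $K_{t-3}$ in its common neighbourhood. This is impossible,
so~\ref{it:wide} holds.

For~\ref{it:narrow}, let $t$ be even and let $xx'$ be an edge within $B_1$. Each of its
ends misses at most $u+O(\eps u)$ vertices outside $B_1$, so they have at least
$u-O(\eps u)>\lambda$ common neighbours in each of $C_3,\dots,C_r$. Their common
neighbourhood contains no $K_{t-2}$. By Claim~\ref{clm:greedy} with $I=[r]\sm\{1\}$, it
thus has at most $\lambda$ vertices in $C_2$, and hence $O(\eps u)$ vertices in $B_2$.
Now Fact~\ref{fact:half} shows that each of $x$ and $x'$ has $u+O(\eps u)$ neighbours in
$B_2$ and misses only $O(\eps u)$ vertices outside $B_1\cup B_2$. The symmetric
statements hold for the edges within $B_2$.

Finally, suppose that $x$ and $x'$ have more than $\alpha$ common neighbours in $B_2$.
These span an edge $yy'$, and each vertex of the clique $\{x,x',y,y'\}$ misses only
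$O(\eps u)$ vertices outside $B_1\cup B_2$. Claim~\ref{clm:greedy} with
$I=[r]\sm\{1,2\}$ extends this clique to a $K_t$, a contradiction.
\end{proof}

\section{Counting edges}\label{sec:count}

The next lemma is a special case of a theorem of Shearer~\cite{Sh}. A version that also
excludes cycles of length $7$ plays the same role in~\cite{LR}.

\begin{lemma}\label{lem:Shearer}
If a graph $F$ has no cycle of length $3$ or $5$, then $e(F)\le\alpha(F)^2$.
\end{lemma}

\begin{proof}
We use induction on the order of $F$, and may assume that $F$ has an edge. Let $X$ be
the neighbourhood of a vertex of maximum degree $\Delta$, and let $Y$ be the set of
vertices with a neighbour in $X$. Both sets are independent, as there is no closed walk
of length $3$ or $5$. Every edge meeting $X\cup Y$ meets $Y$, so there are at most
$\Delta\alpha(F)$ such edges. Every independent set of $F-(X\cup Y)$ stays independent
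when $X$ is added. Since $\Delta\le\alpha(F)$, induction gives
\[
 e(F)\le\Delta\alpha(F)+(\alpha(F)-\Delta)^2\le\alpha(F)^2\,.\qedhere
\]
\end{proof}

The following count is a shortened form of the one in~\cite[Section~7]{LR}; see
also~\cite{Cs} for $t=4$.

\begin{prop}\label{prop:count}
We have $2e(G)\le(1-3/m_t)n^2+\alpha n-\vartheta_t\alpha^2$.
\end{prop}

\begin{proof}
Take the partition from Proposition~\ref{prop:exact}. For wide $i$,
property~\ref{it:wide} gives $2e(B_i)\le\alpha|B_i|$. If $t$ is odd, we conclude that
\[
 n^2-2e(G)\ge\sum_{i=1}^r\bigl(|B_i|^2-\alpha|B_i|\bigr)\ge\frac{n^2}r-\alpha n\,,
\]
as required. So let $t$ be even.

\begin{clm}\label{clm:narrow}
For $i=1,2$ we have
\[
 2e(B_i)+e(B_1,B_2)\le\tfrac12\bigl(|B_1||B_2|+\alpha(|B_1|+|B_2|)-\alpha^2\bigr)\,.
\]
\end{clm}

\begin{proof}
By symmetry we may take $i=1$. Let $S$ be the set of isolated vertices of $G[B_1]$, and
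put $T=B_1\sm S$ and $\beta=\alpha-|S|\ge0$. Every independent subset of $T$ has at most
$\beta$ elements.

Suppose that $T$ contains a cycle of length $\ell\in\{3,5\}$. By~\ref{it:narrow}, it
sends $\ell u+O(\eps u)$ edges to $B_2$. But all except at most $5\alpha$ vertices of
$B_2$ are adjacent to no two consecutive vertices of the cycle, and hence to at most
$(\ell-1)/2$ of its vertices. This allows only $(\ell-1)u+O(\eps u)$ edges, a
contradiction. Lemma~\ref{lem:Shearer} now gives $e(B_1)=e(T)\le\beta^2$.

Next we compare the number of neighbours in $B_2$ of each vertex of $B_1$ with the
threshold $\frac12(|B_2|+\alpha)$. A vertex of $S$ exceeds it by at most
$h=\frac12(|B_2|-\alpha)$. By~\ref{it:narrow}, the vertices of $T$ that exceed it form
an independent set, and each of them exceeds it by only $O(\eps u)$. Altogether,
\[
 2e(B_1)+e(B_1,B_2)\le\tfrac12|B_1|(|B_2|+\alpha)+|S|h+\beta\bigl(2\beta+O(\eps u)\bigr)\,.
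\]
Since $h=u+O(\eps u)$ and $\beta\le\eps u$, the last term is at most $\beta h$. The
claim follows from $|S|+\beta=\alpha$.
\end{proof}

Put $b=|B_1|+|B_2|$. Adding the two cases of Claim~\ref{clm:narrow} gives
$2e(B_1\cup B_2)\le\frac14b^2+\alpha b-\alpha^2$. By the Cauchy-Schwarz inequality,
\[
 n^2-2e(G)\ge\tfrac34b^2+\sum_{i=3}^r|B_i|^2-\alpha n+\alpha^2
 \ge\frac{n^2}{\frac43+(r-2)}-\alpha n+\alpha^2\,,
\]
and the last denominator equals $m_t/3$.
\end{proof}

It remains to pass from arbitrary graphs to tight ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an absolute constant $\eps>0$ for which Proposition~\ref{prop:count} holds, and put
$\gamma=(\eps/t^5)^{4+1/\eps^2}$. Choose $c$ so large that
$t^{-c}\le\gamma^2/(2m_t^2)$ for all $t\ge3$.

Let $G$ be a $K_t$-free graph on $n$ vertices with $\alpha(G)\le\delta n$, where
$\delta\le t^{-c}$. Write $\alpha=\delta n$ and $\varrho=1-3/m_t$, and note that
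$\alpha\ge1$ and $0\le\varrho<1$. Choose $X\subseteq V(G)$ maximising
$2e(X)-\varrho|X|^2$, and set $k=|X|$. If $G$ violates the theorem, then
\begin{equation}\label{eq:X}
 2e(X)-\varrho k^2>\alpha n-\vartheta_t\alpha^2\,.
\end{equation}

We check that $G[X]$ is $(t,\eps)$-tight with parameters $u=k/m_t+\frac16$ and $\alpha$.
Deleting a vertex from $X$ does not increase the maximised quantity, so all degrees in
$G[X]$ are at least $\varrho(k-\frac12)$. Hence every vertex of $X$ misses at most
$3k/m_t+\frac12=3u$ vertices of $X$, which is~\ref{it:deg}. By~\eqref{eq:X} we have
$k^2>\alpha n/2=\alpha^2/(2\delta)$. Therefore
$\alpha\le\sqrt{2\delta}\,k\le\gamma u$, which gives~\ref{it:ind}. Finally,
$m_tu-k=m_t/6\le t\alpha\le\eps u$, which is~\ref{it:size}.

Proposition~\ref{prop:count} now yields
$2e(X)-\varrho k^2\le\alpha k-\vartheta_t\alpha^2$. As $k\le n$, this
contradicts~\eqref{eq:X}.
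\end{proof}

\end{document}
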